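\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Entropy-driven condensation in a mixture of hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-overlapping spheres of all sizes in $\R^d$, where a sphere of volume $v$ has activity $\e^{\mu v}$ times an a priori weight. We prove that in all sufficiently high dimensions, excluded volume alone causes a first-order condensation transition. The result holds for the flat weight $\dd v$, for which such a transition was predicted in $d=3$ from simulations and Percus--Yevick theory, and it persists for every non-negative surface tension. No small activity is assumed. Beyond an exponentially small packing fraction, the excess volume is carried by spheres with radius proportional to the size of the container. In every dimension $d\geq 2$ we show that a phase transition exists at all temperatures, and that it is of first order for a class of dilute weights, including some for which the ideal mixture never saturates.\\

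\noindent\emph{Keywords}: droplet models; polydisperse hard spheres; condensation; induced surface tension; Shearer's inequality.\\

\noindent\emph{Mathematics Subject Classification}: 82B21; 82B26; 52C17.
\end{abstract}

\maketitle

\section{Introduction}

In Fisher's picture of condensation~\cite{Fi}, a vapor is a gas of droplets. A droplet of volume $v$ has activity $\e^{\mu v}$ times a weight that accounts for its surface. If droplets may overlap, the vapor saturates exactly when the weight has a finite first moment in $v$. Condensation is therefore put into the ideal mixture by hand, through the surface energy.

Jansen~\cite{Ja20} asked whether the transition survives when the droplets are non-overlapping spheres, and solved a hierarchical substitute in which they are dyadic cubes. For these cubes the surface energy remains indispensable. Zero energies give no transition, large constant energies give a continuous one, and a first-order transition requires summable weights~\cite[Section 5]{Ja20}. Gibbs measures of that model are studied in~\cite{JN}. Other rigorous work on droplets with excluded volume concerns dimension one~\cite{Fi,Ja15}; see also the expansion for two sizes in~\cite{JT}.

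The physics literature suggests that spheres behave differently. Zhang, Blaak, Trizac, Cuesta and Frenkel~\cite{ZBTCF} considered hard spheres in $\R^3$ that exchange volume freely. Their a priori weight is $\dd v$ and there is no energy at all. Simulations and the Percus--Yevick approximation indicate that the fluid saturates at a packing fraction close to $0.26$, beyond which a macroscopic sphere appears~\cite{ZBTCF,BC}. A one-dimensional variant was solved in~\cite{EMPT}. We know of no proof of this phenomenon in any dimension $d\geq2$.

The main result of this article is such a proof in high dimensions. \emph{There is $d_0$ such that for all $d\geq d_0$, $u>0$ and $\beta\geq0$, hard spheres with activity}
$$
	u\,\exp\bigl(\mu v-\beta v^{1-1/d}\bigr)\,\dd v\,\dd x
$$
\emph{have a first-order transition, at which the packing fraction jumps from at most $(3/4)^d$ to $1$.} The same holds for integer volumes with large constant energies, in contrast with the hierarchical cubes. For the flat weight in $d=3$ we prove that there is a transition, but we do not determine its order.

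\medskip
The mechanism is known from scaled particle theory~\cite{RFL}, and it appears in droplet models under the name of induced surface tension~\cite{BC,SIBM}. To empty a large ball one should have to pay the pressure times its volume, plus a positive multiple of its area. At the transition the volume term cancels $\e^{\mu v}$ and the area term suppresses large spheres. A proof needs this bound with the \emph{exact} pressure, which is unknown. For $\beta=0$ the prefactor $u$ can be scaled away, so there is no small activity to expand in. Nor does the model have the symmetry, Kac limit, saturation property or negative curvature behind other proofs of continuum phase transitions~\cite{Ru,LMP,HJLP,DR,BMP}.

We fill the empty ball with a piece of the equilibrium state itself and estimate the entropy of the piece by Shearer's inequality~\cite{CGFS}. This yields the exact pressure. A gain of surface order comes from spheres that stick out of the ball, provided the spheres outside leave room for them. In high dimensions we show that they do. The tool is an upper bound on the density at given activity, which combines Blichfeldt's packing argument~\cite{Bl} with the container method of Kleitman--Winston and Sapozhenko~\cite{KW,Sa}.

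\medskip
Section~\ref{sec:model} defines the model. In Section~\ref{sec:existence} we prove that there is a phase transition in every dimension $d\geq2$ and at every temperature (Theorem~\ref{thm:exist}). Section~\ref{sec:entropy} contains the entropy inequality (Proposition~\ref{prop:shearer}) and a criterion for the transition to be of first order (Theorem~\ref{thm:criterion}).

In Section~\ref{sec:first} we verify the criterion in high dimensions (Theorem~\ref{thm:high} and Corollary~\ref{cor:high}), and for dilute weights in any dimension $d\geq 2$ (Theorem~\ref{thm:dilute}). The latter gives examples in $\R^3$ that condense although the ideal mixture does not. In Section~\ref{sec:macro} we fix the packing fraction and prove that macroscopic spheres appear (Theorem~\ref{thm:macro}).

\section{The model}\label{sec:model}

\subsection{Spheres. Partition function}

Fix $d\geq2$. We normalize Lebesgue measure so that the open ball $B(x,r)$ has volume $|B(x,r)|=r^d$. A \emph{sphere} is a pair $(x,r)$, identified with $B(x,r)$, and a \emph{packing} is a finite set $\omega$ of disjoint spheres. Let $V(\omega)$ be its total volume and $V_K(\omega)$ the total volume of its spheres of radius at most $K$. We work in $\R^d$ or on a cubic torus $\T$. Tori are always much larger than every radius under consideration, so that local geometric arguments apply unchanged.

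An \emph{activity} is a measure $z=\dd x\,\zeta(\dd r)$ on spheres. Let $\lambda_z=\sum_{k\geq0}z^{\otimes k}/k!$ be the associated measure on finite sets of spheres. For a Borel set $\cA$ of spheres with $z(\cA)<\infty$, put
$$
	Z_z(\cA):=\lambda_z\bigl(\{\omega\subset\cA:\ \omega\text{ is a packing}\}\bigr).
$$
The \emph{Gibbs measure} on $\cA$ is the normalized restriction of $\lambda_z$ to these packings. We use three standard facts, which follow from the product structure of $\lambda_z$ and the Mecke formula~\cite[Chapter 4]{LP}.
\begin{itemize}
	\item[(G1)] Given the spheres outside $\cB\subset\cA$, those in $\cB$ follow the Gibbs measure on the set of spheres of $\cB$ that overlap none of the given ones.
	\item[(G2)] The intensity measure is $\pi(x,r)\,z(\dd x\,\dd r)$ on $\cA$, where $\pi(x,r)\leq 1$ is the probability that $B(x,r)$ is \emph{empty}, i.e., meets no sphere of $\omega$.
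	\item[(G3)] $Z_z(\cA\cup\cB)\leq Z_z(\cA)\,\e^{z(\cB)}$.
\end{itemize}

\subsection{Pressure. Phase transitions}

The a priori weight is a measure $\nu$ on radii $r\in(0,\infty)$. Throughout we assume that $N(r):=\nu((0,r])$ is finite and that, for some $w>0$,
\be\label{eq:standing}
	\bigl|\log\nu\bigl((r,r+w]\bigr)\bigr|=O(r^{d-1})\qquad(r\to\infty).
\ee
Thus the bulk energy is absorbed into the chemical potential $\mu$, and what remains is at most of surface order. The activity is $z_\mu:=\dd x\,\e^{\mu r^d}\nu(\dd r)$.

For a bounded open set $D$, let $\Xi_D(\mu)$ be the partition function of the spheres contained in $D$, and let $\Xi_D(\mu;F)$ be the contribution of the packings in an event $F$. Put $\Lambda_L:=(0,L)^d$. Since $V\leq|D|$, we have $\log\Xi_D(\mu)\leq((\mu+1)_++\int\e^{-r^d}\dd\nu)|D|$. By superadditivity, the pressure
$$
	p(\mu):=\lim_{L\to\infty}\frac{\log\Xi_{\Lambda_L}(\mu)}{|\Lambda_L|}=\sup_L\frac{\log\Xi_{\Lambda_L}(\mu)}{|\Lambda_L|}\in(0,\infty)
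$$
exists. We write $\Xi_D^K$ and $p_K$ when radii are restricted to $(0,K]$. Exchanging suprema gives $p=\sup_Kp_K$. By (G3), $p_K$ is also the limit of the pressures on tori. All these pressures are convex in $\mu$ with slopes in $[0,1]$.

A ball $B(0,R)$ can hold one sphere with center in $B(0,w)$ and radius in $(R-2w,R-w]$. By~\eqref{eq:standing}, these one-sphere packings have total weight
\be\label{eq:single}
	\exp\bigl(\mu R^d+O(R^{d-1})\bigr).
\ee
By Vitali's covering theorem, finitely many disjoint closed balls fill a cube up to an arbitrarily small fraction. Hence $p(\mu)\geq\mu$, and $p(\mu)-\mu$ is non-increasing. As in~\cite{Ja20}, set
$$
	\mu_c:=\inf\{\mu:\ p(\mu)=\mu\}\in(0,\infty].
$$
There is a \emph{phase transition} if $\mu_c<\infty$. It is of \emph{first order} if the left derivative $\sigma_c:=p'(\mu_c-)$ is smaller than $1$. The free energy $\sup_\mu(\mu\sigma-p(\mu))$ is then affine for packing fractions $\sigma\in[\sigma_c,1]$. (This scenario is called continuous in~\cite{BC}, because the condensate grows continuously with $\sigma$.)

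Taking $r_0$ as the new unit of length replaces $N(r)$ by $r_0^dN(r_0r)$ and leaves packing fractions unchanged.

\subsection{Examples. Ideal mixture}

The flat weight of~\cite{ZBTCF,BC} is $\nu(\dd r)=u\,r^{d-1}\dd r$. The mixture of spheres proposed in~\cite{Ja20} has integer volumes,
\be\label{eq:discrete}
	\nu=\sum_{k\geq1}u_k\,\delta_{k^{1/d}}.
\ee
The ideal mixture has pressure $\int\e^{\mu r^d}\dd\nu$ for $\mu<0$. It saturates if and only if $\int r^d\,\dd\nu<\infty$, which fails for the flat weight and for constant $u_k$.

\section{Voids. Existence of the transition}\label{sec:existence}

\begin{theorem}\label{thm:exist}
	For every $d\geq2$ and every weight satisfying~\eqref{eq:standing}, we have $\mu_c<\infty$.
\end{theorem}

\noindent The reason is that spheres, unlike cubes, cannot shield each other's surface. We begin with a quantitative version of this fact, which is needed again later. Given $R>0$ and $0<a\leq b$, define the \emph{lens} of a sphere $(y,s)$ disjoint from $B(0,R)$ by
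$$
	\Delta(y,s):=B(0,R+a)\cap B(y,s+b).
$$

\begin{lemma}\label{lem:lens}\hfill
	\begin{enumerate}
	\item[(a)] With $\varrho^2:=b^2+2(a+b)\min(s,R)$, we have $|\Delta(y,s)|\leq\min(\varrho^d,\,db\varrho^{d-1})$.
	\item[(b)] Let $R\geq S\geq2b$. If $\omega$ is a packing outside $B(0,R)$ with all radii at least $S$, then
	$$
		\sum_{(y,s)\in\omega}|\Delta(y,s)|\leq12\,d^2\,b\,\Bigl(\frac{144\,b}{S}\Bigr)^{(d-1)/2}R^{d-1}.
	$$
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) The lens lies in a cap of $B(y,s+b)$ of height $a+b$. If $s\geq a$, this cap lies in a ball of squared radius $(s+b)^2-(s-a)^2$. If $s<a$, use $B(y,s+b)$ itself. In both cases the squared radius is at most $b^2+2(a+b)s$. The same argument applies to $B(0,R+a)$, so the lens lies in a ball of radius $\varrho$. It therefore also lies in a cylinder of radius $\varrho$ and height $2b$. The cylinder has volume at most $db\varrho^{d-1}$, as one sees by comparing the unit ball with an inscribed double cone.

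	(b) Let $S_j=2^jS$, $j\geq 0$. Consider the spheres with non-empty lens and $\min(s,R)\in[S_j,2S_j)$. Each contains a ball of radius $S_j$ inside the annulus $R\leq|x|\leq R+3S_j$, whose volume is at most $3dS_j(4R)^{d-1}$. So there are at most $3d(4R/S_j)^{d-1}$ of them, and each has $\varrho^2\leq9bS_j$. Apply (a) and sum over $j$.
\end{proof}

\noindent The next lemma is a continuum form of Kraft's inequality.

\begin{lemma}\label{lem:kraft}
	If $\zeta$ has total mass $m<\infty$ and $\Lambda$ is a cube, then
	$$
		\int\1_{\{\xi\text{ is a packing in }\Lambda\}}\,\e^{-m(|\Lambda|-V(\xi))}\,\lambda_z(\dd\xi)\leq1.
	$$
\end{lemma}

\begin{proof}
	Call $x-re_1$ the base point of $(x,r)$. Let $\eta$ be a Poisson process with intensity $z$ on the spheres with base point in $\overline\Lambda$. By the Mecke formula, the integral is the expected number of packings $\xi\subset\eta$ in $\Lambda$ that cover all base points of $\eta\setminus\xi$. There is at most one such $\xi$. Indeed, order $\eta$ by the first coordinate of the base points; a sphere then belongs to $\xi$ if and only if its base point lies in no earlier sphere of $\xi$.
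\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
	Fix $\eps>0$ with $12d^2(144\eps)^{(d-1)/2}\leq1$. For $\mu>0$ put $\delta=\mu^{-1/d}$ and $\zeta(\dd r)=\exp(-\eps(r/\delta)^{d-1}/3)\,\nu(\dd r)$. By~\eqref{eq:standing} we may take $\mu$ so large that $\e N(\delta)$ and the mass of $\zeta$ are at most $\mu/3$.

	Let $a=b=\eps\delta$ and $\Lambda'=(-a,L+a)^d$. Let $\xi$ be a packing in $\Lambda_L$ with radii larger than $\delta$, and let $U(\xi)=|\Lambda'|-V(\xi)$. For $(x,r)\in\xi$, the shell $B(x,r+a)\setminus B(x,r)$ has volume at least $2ar^{d-1}$. Remove from it the $a$-neighborhoods of the other spheres. By Lemma~\ref{lem:lens}(b) with $S=\delta$, a volume of at least $ar^{d-1}$ remains. The remaining sets are disjoint and uncovered, so
	$$
		\mu U(\xi)\geq\eps\sum_{(x,r)\in\xi}(r/\delta)^{d-1}.
	$$
	Given $\xi$, the spheres of radius at most $\delta$ contribute a factor of at most $\exp(\e N(\delta)U(\xi))$. Integrating over such $\xi$ and using Lemma~\ref{lem:kraft}, we get
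	$$
		\e^{-\mu|\Lambda'|}\,\Xi_{\Lambda_L}(\mu)\leq\int\e^{-2\mu U(\xi)/3}\lambda_{\dd x\,\nu}(\dd\xi)\leq\int\e^{-\mu U(\xi)/3}\lambda_{\dd x\,\zeta}(\dd\xi)\leq1.
	$$
	Hence $p(\mu)\leq\mu$.
\end{proof}

\section{Entropy. Induced surface tension}\label{sec:entropy}

\subsection{A lower bound with the exact pressure}

Let $z=\dd x\,\zeta(\dd r)$ be an activity on a torus, with $\zeta$ finite and of bounded support. Let $\mathbb X$ be the set of all spheres and $P:=|\T|^{-1}\log Z_z(\mathbb X)$. Let $\pi(r)$ be the probability that $B(0,r)$ is empty under the Gibbs measure on $\mathbb X$, and put
$$
	\psi(\dd r):=\Psi\bigl(\pi(r)\bigr)\,\zeta(\dd r),\qquad\Psi(y):=y(1-\log y).
$$
The function $\Psi$ is increasing and concave on $[0,1]$, and $\psi\leq\zeta$. For $\cA\subset\mathbb X$ write $\cA_r:=\{x:(x,r)\in\cA\}$.

\begin{prop}\label{prop:shearer}
	We have $P\leq\psi((0,\infty))$. Moreover, for every jointly measurable random set $\cA\subset\mathbb X$ and every $t\geq0$,
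	\be\label{eq:master}
		\E\log Z_z(\cA)\geq tP-\int\bigl(t-\E|\cA_r|\bigr)_+\,\psi(\dd r).
	\ee
\end{prop}

\begin{proof}
	Let $\omega$ follow the Gibbs measure on $\mathbb X$. For deterministic $\cB\subset\mathbb X$, let $g_\cB$ be the density of $\omega\cap\cB$ with respect to $\lambda_z$, and let $H(\cB)$ be the mean of $-\log g_\cB(\omega\cap\cB)$. Explicitly, $g_\cB(\omega\cap\cB)=Z_z(\cB')/Z_z(\mathbb X)$, where $\cB'$ consists of the spheres outside $\cB$ that do not overlap $\omega\cap\cB$. The set $\cB'$ shrinks as $\cB$ grows. Hence $H$ increases from $H(\varnothing)=0$ to $H(\mathbb X)=|\T|P$. It is also strongly subadditive~\cite{RR},
	$$
		H(\cB_1\cup\cB_2)+H(\cB_1\cap\cB_2)\leq H(\cB_1)+H(\cB_2),
	$$
	because the difference of the two sides is a conditional mutual information.

	Compare the law of $\omega\cap\cB$ with the Gibbs measure on $\cB$, and with the Poisson process of intensity $\pi z$ on $\cB$. Both relative entropies are non-negative, so with (G2) we get
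	\be\label{eq:Hbounds}
		H(\cB)\leq\log Z_z(\cB),\qquad H(\cB)\leq\int|\cB_r|\,\psi(\dd r).
	\ee
	The case $\cB=\mathbb X$ gives the first claim.

	Shearer's inequality says that $\sum_iH(\cB_i)\geq kH(\mathbb X)$ if finitely many sets $\cB_i$ cover every sphere at least $k$ times. We recall the argument. List the atoms $\mathcal C_1,\mathcal C_2,\ldots$ generated by the $\cB_i$, and let $h_j\geq0$ be the increase of $H$ when $\mathcal C_j$ is added to the earlier atoms. Then $\sum_jh_j=H(\mathbb X)$, while strong subadditivity gives $H(\cB_i)\geq\sum_{j:\,\mathcal C_j\subset\cB_i}h_j$.

	Now take independent copies $\cA^1,\ldots,\cA^m$ of $\cA$, each translated by an independent uniform vector. Let $c(x,r)$ count the copies that contain $(x,r)$, and let $k=\lfloor mt/|\T|\rfloor$. Together with the sets $\{c<j\}$, $j=1,\ldots,k$, the copies cover every sphere at least $k$ times. By~\eqref{eq:Hbounds},
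	$$
		k\,|\T|P\leq\sum_{i=1}^m\log Z_z(\cA^i)+\iint\bigl(k-c(x,r)\bigr)_+\,\dd x\,\psi(\dd r).
	$$
	The variable $c(x,r)$ is binomial with parameters $m$ and $\E|\cA_r|/|\T|$. Take expectations, divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{A criterion for a first-order transition}

The criterion involves lengths $0<a\leq b\leq M/2$ and a number $n>0$. Spheres with radius in $[a,b]$ generate the surface tension, spheres with radius above $M$ are suppressed by it, and $n$ is a lower bound on the pressure. Put
$$
	\bar\mu:=3N(b),\qquad\gamma:=an/8.
$$
An activity on a torus is \emph{admissible} if $\zeta$ is finite, has bounded support, and satisfies $\nu\leq\zeta\leq\e^{\bar\mu r^d}\nu$ on $(0,M]$. Nothing more is required of radii above $M$.

\begin{definition}\label{def:C}
	The weight $\nu$ satisfies condition \textup{(C)} with constant $\bar\sigma<1$ if $a,b,M,n$ and $\sigma_0$ can be chosen so that the following holds.
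	\begin{itemize}
	\item[(C0)] $\exp(\bar\mu b^d)\leq2$, and $2n\leq\min\bigl(N(r_0),(2r_0)^{-d}\bigr)$ for some $r_0\leq b$.
	\item[(C1)] For every admissible activity and every $R\geq M$, the Gibbs measure conditioned on $B(0,R)$ being empty satisfies
	$$
		\E\sum_{(y,s)\in\omega}|\Delta(y,s)|\leq aR^{d-1}.
	$$
	\item[(C2)] For every admissible activity,
	$$
		\int_{(0,a)\cup(b,M]}\Bigl(r+\frac a2\Bigr)\psi(\dd r)\leq\gamma,\qquad\int_{(0,M]}r^d\pi(r)\,\zeta(\dd r)\leq\sigma_0.
	$$
	\item[(C3)] The tail of $\nu$ satisfies
	$$
		\int_{(M,\infty)}2r\,(2+\bar\mu r^d)\,\e^{-\gamma r^{d-1}}\dd\nu\leq\gamma,\qquad\sigma_0+\int_{(M,\infty)}r^d\e^{-\gamma r^{d-1}}\dd\nu\leq\bar\sigma.
	$$
	\end{itemize}
\end{definition}

\begin{theorem}\label{thm:criterion}
	Under condition \textup{(C)} the transition is of first order, and $\sigma_c\leq\bar\sigma$.
\end{theorem}

\noindent We assume (C) for the rest of this section. The first lemma produces the surface tension, provided large spheres carry little entropy.

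\begin{lemma}\label{lem:cavity}
	Let $z\leq z'$ be admissible. Let $P,\psi$ refer to $z$ and $\pi'$ to $z'$. If $\int_{(M,\infty)}2r\,\psi(\dd r)\leq2\gamma$, then
	$$
		\pi'(R)\leq\exp\bigl(-PR^d-2\gamma R^{d-1}\bigr)\qquad(R\geq M).
	$$
\end{lemma}

\begin{proof}
	First we check that $P\geq n$. For $\theta\in[0,1]$, consider the multiple of $\nu|_{(0,r_0]}$ with mass $2n\theta$. It is dominated by $\zeta$. In the corresponding Gibbs measure, by (G2) and a union bound, a ball of radius at most $r_0$ is empty with probability at least $1-2n\theta(2r_0)^d\geq1-\theta$. So the $\theta$-derivative of its pressure is at least $2n(1-\theta)$, and integration gives $P\geq n$.

	Let $\omega$ follow the Gibbs measure for $z'$ conditioned on $B(0,R)$ being empty. Let $\cA$ be the set of spheres that meet $B(0,R)$ and do not overlap $\omega$. Then $1/\pi'(R)=\E Z_{z'}(\cA)$, and Jensen's inequality gives
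	$$
		-\log\pi'(R)\geq\E\log Z_z(\cA).
	$$
	Put $t=R^d+\frac a2\,dR^{d-1}$. For $r\in[a,b]$, the set $\cA_r$ contains $B(0,R+a)$ minus the lenses. By (C1), $\E|\cA_r|\geq R^d+(d-1)aR^{d-1}\geq t$. For other $r$ we use only the spheres contained in $B(0,R)$, which gives $|\cA_r|\geq R^d-drR^{d-1}$. Proposition~\ref{prop:shearer} and (C2) now yield
	\begin{align*}
		-\log\pi'(R)&\geq PR^d+dR^{d-1}\Bigl(\frac{an}2-\int_{[a,b]^c}\Bigl(r+\frac a2\Bigr)\psi(\dd r)\Bigr)\\
		&\geq PR^d+dR^{d-1}(4\gamma-\gamma-2\gamma).\qedhere
	\end{align*}
\end{proof}

\noindent When $P\geq\mu$, the conclusion of Lemma~\ref{lem:cavity} improves on its hypothesis. We exploit this by switching on the large spheres continuously. The argument plays the role of the induction on contour size in Pirogov--Sinai theory~\cite{Za}.

\begin{lemma}\label{lem:bootstrap}
	For every $K\geq M$ and every large torus there is $\mu=\mu_{K,\T}\in[0,\frac34\bar\mu]$ with the following properties. The restriction of $z_\mu$ to radii at most $K$ has pressure $P=\mu$ and mean packing fraction at most $\bar\sigma$, and
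	\be\label{eq:psitail}
		\psi(\dd r)\leq(2+\bar\mu r^d)\,\e^{-\gamma r^{d-1}}\nu(\dd r)\qquad\text{on }(M,\infty).
	\ee
\end{lemma}

\begin{proof}
	For $\theta\in[0,1]$ and $\mu\in[0,\bar\mu]$, consider the admissible activity with
	$$
		\zeta(\dd r)=\e^{\mu r^d}\bigl(\1_{\{r\leq M\}}+\theta\1_{\{M<r\leq K\}}\bigr)\nu(\dd r).
	$$
	The function $P-\mu$ is continuous in $(\theta,\mu)$, positive at $\mu=0$ and strictly decreasing in $\mu$. Therefore $\mu(\theta):=\max\{\mu\in[0,\bar\mu]:P\geq\mu\}$ is continuous. So is $F(\theta):=\int_{(M,\infty)}2r\,\psi(\dd r)$, evaluated at $(\theta,\mu(\theta))$.

	If $F(\theta)\leq2\gamma$, then Lemma~\ref{lem:cavity} with $z'=z$ gives
	\be\label{eq:pibound}
		\pi(r)\leq\exp\bigl(-\mu(\theta)r^d-2\gamma r^{d-1}\bigr)\qquad(M<r\leq K).
	\ee
	Since $\Psi$ is increasing and $(1+2x)\e^{-x}\leq2$, this implies~\eqref{eq:psitail}, and then $F(\theta)\leq\gamma$ by (C3). Thus $F$ takes no value in $(\gamma,2\gamma]$. As $F(0)=0$, the bounds~\eqref{eq:psitail} and~\eqref{eq:pibound} hold at $\theta=1$.

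	By~\eqref{eq:pibound}, (C2) and (C3), the packing fraction $\int r^d\pi\,\dd\zeta$ is then at most $\bar\sigma$. Finally, (C0), (C2) and $F(1)\leq\gamma$ give
	$$
		P\leq\psi((0,\infty))\leq2N(b)+\frac2a\cdot2\gamma=2N(b)+\frac n2\leq\frac34\bar\mu.
	$$
	So $\mu(1)<\bar\mu$, which forces $P=\mu(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
	Let $\mu_K$ be a limit point of $\mu_{K,\T}$ as the torus grows. The torus pressures are convex and $1$-Lipschitz, so Lemma~\ref{lem:bootstrap} gives
	$$
		p_K(\mu_K)=\mu_K,\qquad p_K(\mu)\geq\mu_K-\bar\sigma(\mu_K-\mu)>\mu\quad(\mu<\mu_K).
	$$
	Hence $\mu_K=\min\{\mu:p_K(\mu)\leq\mu\}$. In particular the limit point is unique, and $\mu_K$ increases to some $\mu_\infty\leq\frac34\bar\mu$. We have $p_K(\mu_\infty)\leq\mu_\infty$ for every $K$, so $p(\mu_\infty)=\mu_\infty$. For $\mu<\mu_\infty$ we get $p(\mu)\geq\mu_\infty-\bar\sigma(\mu_\infty-\mu)>\mu$. Therefore
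	\be\label{eq:muc}
		\mu_c=\lim_{K\to\infty}\ \lim_{|\T|\to\infty}\mu_{K,\T}
	\ee
	and $\sigma_c\leq\bar\sigma$.
\end{proof}

\section{First-order phase transition}\label{sec:first}

\subsection{High dimensions. Arbitrary activity and temperature}

\begin{theorem}\label{thm:high}
	For every $A\geq1$ there is $d_0(A)$ with the following property. Let $d\geq d_0(A)$ and suppose that, in some unit of length, $N_1:=N(1)$ is positive and
	\begin{itemize}
		\item[(H1)] $2^dN_1\leq1$, and $N(r)\leq AN_1r^d$ for all $r\geq1$;
		\item[(H2)] $N(1/A)\leq N_1/100$;
		\item[(H3)] $2^dN_1\geq1/A$, or $\int_{(1,\infty)}\exp(r^{d-1}/A)\,\nu(\dd r)\leq AN_1$.
	\end{itemize}
	Then condition \textup{(C)} holds with $\bar\sigma=(3/4)^d$. In particular, the transition is of first order and $\sigma_c\leq(3/4)^d$.
\end{theorem}

\noindent The inequality $2^dN_1\leq1$ serves to fix the unit of length. For continuous weights it does not restrict the activity, as part (a) of the corollary shows.

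\begin{cor}\label{cor:high}
	There is $d_0$ such that for $d\geq d_0$ the conclusion of Theorem~\ref{thm:high} holds for
	\begin{enumerate}
		\item[(a)] $\nu(\dd r)=u\,r^{\alpha-1}\exp(-\beta r^{d-1})\,\dd r$, for all $u>0$, $\beta\geq0$ and $1\leq\alpha\leq d$;
		\item[(b)] the weights~\eqref{eq:discrete} with $u_k\equiv\e^{-\lambda}$, for all $\lambda\geq d\log2$.
	\end{enumerate}
\end{cor}

\begin{proof}
	We take $A=300$.

	(a) The family is invariant under changes of unit. Take as unit the largest $r_0$ with $(2r_0)^dN(r_0)\leq1$ and $\beta r_0^{d-1}\leq1$. Then $\beta\leq1$, so $N_1\geq u/(\e\alpha)$ and $N(r)\leq\e N_1r^\alpha$ for all $r>0$. This gives (H1) and (H2). Moreover $2^dN_1=1$ or $\beta=1$. In the second case, the integral in (H3) is at most $\frac ud\int_0^\infty\e^{-\sqrt v/2}\dd v=8u/d\leq8\e N_1$.

	(b) Let $k\geq1$ be the largest integer with $2^d\e^{-\lambda}k^2\leq1$, and take $k^{1/d}$ as unit. Then $1/4\leq2^dN_1\leq1$ and $N(r)\leq N_1r^d$ for all $r>0$.
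\end{proof}

\noindent The flat weight, $\alpha=d$ and $\beta=0$, shows the difficulty. Spheres of radius about $1$ have density of order $2^{-d}$ at most, but spheres of radius $s>1$ have the far larger activity $(s/2)^d$. We must rule out that they take over by forming dense packings. Blichfeldt's bound does so only for $s>\sqrt2$. The remaining radii require an estimate that uses exclusion and activity together.

\subsection{Density at given activity}

The next proposition reduces to Blichfeldt's bound on the exponential scale when $\ell=0$. For lower bounds at given activity, see~\cite{JJP}.

\begin{prop}\label{prop:density}
	Fix $s>0$, $\ell\geq0$ and $0<q<(2s^2+\ell^2/2)^{1/2}$. The following holds for all large $d$. Let $I\subset[s,\infty)$ satisfy $\zeta(I)\leq\ell^{-d}$, with no condition if $\ell=0$. Let $W\subset\T$ be a Borel set and $W^+$ its $2s$-neighborhood. Then under the Gibbs measure on any set of spheres, the expected number of spheres in $W\times I$ is at most $q^{-d}|W^+|$.
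\end{prop}

\begin{proof}
	Choose $t\in(0,\sqrt2\,s)$ and $\kappa\in(0,1)$ with $q_1:=(t^2+\kappa\ell^2/2)^{1/2}>q$. Put $\eps=1-t^2/(2s^2)$ and $k_0=q_1^{-d}|W^+|$. If $x,y$ are independent with the same law on a ball of radius $t$, then $\E|x-y|^2\leq2t^2$, so
	\be\label{eq:blich}
		\P(|x-y|<2s)\geq\eps.
	\ee
	Call a set \emph{separated} if its points are at mutual distance at least $2s$. By~\eqref{eq:blich}, a separated set has at most $1/\eps$ points in a ball of radius $t$, and hence at most $|W^+|/(\eps t^d)$ points in $W$. This settles the case $\ell=0$. From now on $\ell>0$.

	\emph{Step 1: Large sets contain many close pairs.} For Borel $S\subset W$, let $E(S)$ be the measure of $\{(x,y)\in S^2:|x-y|<2s\}$. We claim that
	\be\label{eq:supersat}
		|S|\geq2\ell^dk_0\quad\Longrightarrow\quad E(S)\geq\frac{\eps\,|S|^2}{8k_0}.
	\ee
	Put $\delta=t\ell/q_1$, $S_c=S\cap B(c,t)$ and $G=\{c:|S_c|\geq\delta^d\}\subset W^+$. The hypothesis reads $|S|t^d\geq2\delta^d|W^+|$. Since $\int|S_c|\,\dd c=|S|t^d$, we get $\int_G|S_c|\,\dd c\geq|S|t^d/2$. By Cauchy--Schwarz,
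	$$
		\int_G|S_c|^2\,\dd c\geq\frac{|S|^2t^{2d}}{4|W^+|}.
	$$

	By Riesz's rearrangement inequality~\cite[Theorem 3.7]{LL}, among sets of given volume a ball has the most pairs within a given distance. So for $c\in G$, the fraction of pairs in $S_c$ within distance $\sqrt{2\kappa}\,\delta$ is at most the probability that two independent uniform points of $B(0,1)$ are within distance $\sqrt{2\kappa}$. The distance of such points tends to $\sqrt2$ in probability, so the fraction is at most $\eps/2$ for large $d$. By~\eqref{eq:blich}, a fraction of at least $\eps/2$ of the pairs in $S_c$ satisfy $\sqrt{2\kappa}\,\delta<|x-y|<2s$.

	For such a pair, the set of $c$ with $x,y\in B(c,t)$ lies in a ball of radius $(t^2-\kappa\delta^2/2)^{1/2}=t^2/q_1$. Hence $(t^2/q_1)^dE(S)\geq\frac\eps2\int_G|S_c|^2\dd c$, which proves~\eqref{eq:supersat}.

	\emph{Step 2: Containers.} Put $\zeta_0=\e\,\ell^{-d}$ and
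	$$
		Y(S):=\sum_{j\geq0}\frac{\zeta_0^j}{j!}\,\bigl|\{x\in S^j:\ x\text{ is separated}\}\bigr|,\qquad y(m):=\sup_{S\subset W,\ |S|\leq m}\log Y(S).
	$$
	Let $k=16k_0/\eps$, $m\geq4\ell^dk_0$ and $|S|\leq m$. For finite $T\subset S$ define
	$$
		S(T):=S\setminus\bigcup_{x\in T}B(x,2s),\qquad C(T):=\bigl\{x\in S(T):\ |B(x,2s)\cap S(T)|<m/k\bigr\}.
	$$
	Then $E(C(T))\leq|C(T)|\,m/k$, so~\eqref{eq:supersat} forces $|C(T)|\leq m/2$.

	Given a separated set $\eta\subset S$, start from $T=\varnothing$. As long as some $x\in\eta\setminus T$ lies outside $C(T)$, add it to $T$. Such an $x$ belongs to $S(T)$, so each step decreases $|S(T)|$ by at least $m/k$. We end with $\#T\leq k$ and $\eta\setminus T\subset C(T)$. Summing over the possible subsets $T$ of $\eta$ gives
	$$
		Y(S)\leq\sum_{j\leq k}\frac{(\zeta_0m)^j}{j!}\,\e^{y(m/2)}\leq J^k\exp\bigl(\zeta_0m/J+y(m/2)\bigr)\qquad(J\geq1).
	$$
	Take $J=\max(1,q_1/\ell)^d$. For $4\ell^dk_0\leq m\leq|W^+|=q_1^dk_0$ we obtain $y(m)\leq y(m/2)+O(dk_0)$. Starting from $m=|W^+|$, after $O(d)$ halvings we have $m<4\ell^dk_0$, and then $y(m)\leq\zeta_0m\leq4\e k_0$. Thus $\log Y(W)=O(d^2k_0)$, which is at most $q^{-d}|W^+|$ for large $d$.

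	\emph{Step 3.} Condition on the spheres outside $W\times I$. By (G1), the others follow the Gibbs measure on some $\cB\subset W\times I$. Their number $X$ satisfies
	\begin{equation*}
		\E X\leq\log\E\,\e^X\leq\log Z_{\e z}(\cB)\leq\log Y(W).\qedhere
	\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
	We may assume $A\geq100$. Choose
	$$
		a=1/A,\quad b=1.01,\quad r_0=1,\quad n=N_1/2,\quad\eps=10^{-5},\quad s_*=600,\quad M=4s_*/\eps.
	$$
	Below, $o(\cdot)$ and $O(\cdot)$ refer to $d\to\infty$ at fixed $A$, uniformly in $\nu$, in the admissible activity and in $R$. We have $\gamma=aN_1/16$ and
	$$
		\bar\mu\leq3Ab^dN_1\leq3A\,(0.505)^d.
	$$
	So $\exp(\bar\mu r^d)\leq2$ for $r\leq3/2$ and large $d$. In particular (C0) holds.

	\emph{Densities.} Define $Q(s)>0$ by
	$$
		Q(s)^2=2s^2+2s^{-2}\quad(1\leq s<3/2),\qquad Q(s)^2=2s^2\quad(s\geq3/2).
	$$
	Partition $(1,M]$, independently of $d$, into finitely many intervals $I=(s,s']$ with $s'\leq(1+\eps)s$, such that $b$, $3/2$ and $s_*$ are among the endpoints. If $s<3/2$, then (H1) gives $\zeta(I)\leq2A(s'/2)^d\leq\ell^{-d}$ with $\ell=2(1+\eps)^{-2}/s$. If $s\geq3/2$, take $\ell=0$. By Proposition~\ref{prop:density}, the expected number of spheres in $W\times I$ is at most
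	\be\label{eq:rhoI}
		\rho_I|W^+|,\qquad\rho_I:=(1+\eps)^{2d}Q(s)^{-d}.
	\ee
	We record three elementary bounds:
	\begin{align}
		(s')^d\rho_I&\leq(0.71)^d,\label{eq:Q1}\\
		d^2\rho_I&=o(2^{-d})\qquad\text{if }s\geq b,\label{eq:Q2}\\
		1.03+2.04\,s&\leq0.95\,Q(s)^2.\label{eq:Q3}
	\end{align}
	The first follows from $Q(s)\geq\sqrt2\,s$. The second follows from $Q(s)\geq Q(b)>2.0001>2(1+\eps)^2$. For the third, use $Q^2\geq4$ on $[1,1.35]$ and $Q^2\geq4.5$ on $[1.35,1.5]$; beyond $1.5$ the right side grows faster than the left.

	\emph{Condition \textup{(C1)}.} By Lemma~\ref{lem:lens}(b), radii above $s_*$ contribute $O(d^22^{-d})R^{d-1}$. Every other sphere with non-empty lens has its center in $W=\{R\leq|y|\leq R+s_*+2\}$. For $R\geq M$, the $2s_*$-neighborhood of $W$ has volume at most
	$$
		6s_*d\,(R+4s_*)^{d-1}\leq6s_*d\,(1+\eps)^dR^{d-1}=:v_R.
	$$
	By Lemma~\ref{lem:lens}(a), the lens of a sphere of radius $s$ has volume at most $(1.03+2.04s)^{d/2}$. By (G2), radii up to $1$ contribute at most $2N_1(3.07)^{d/2}v_R\leq2(0.77)^{d/2}v_R$. By~\eqref{eq:rhoI} and~\eqref{eq:Q3}, an interval $I\subset(1,s_*]$ contributes at most $(1+\eps)^{3d}(0.95)^{d/2}v_R$. The total is $o(1)R^{d-1}$.

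	\emph{Condition \textup{(C2)}.} By~\eqref{eq:rhoI} with $W=\T$, we have $\int_I\pi\,\dd\zeta\leq\rho_I$. In view of~\eqref{eq:Q1} we can take $\sigma_0=2N_1+O((0.71)^d)$. By (H2), radii below $a$ contribute at most $\frac32a\cdot N_1/50\leq\gamma/2$ to the first integral in (C2). It remains to show that $\psi(I)=o(N_1)$ for each $I\subset(b,M]$.

	Suppose that $2^dN_1\geq1/A$. Concavity gives $\Psi(y)\leq\tau y+\e^{-\tau}$ for all $\tau\geq0$. Choose $\tau=d^2+\bar\mu(s')^d$. Then~\eqref{eq:Q1}, \eqref{eq:Q2} and (H1) yield
	$$
		\psi(I)\leq\tau\rho_I+\e^{-\tau}\zeta(I)\leq o(2^{-d})+3AN_1(0.71\,b)^d+AN_1M^d\e^{-d^2}=o(N_1).
	$$
	Under the second alternative in (H3),
	$$
		\psi(I)\leq\zeta(I)\leq AN_1\sup_{b<r\leq M}\exp\bigl((\bar\mu M-1/A)\,r^{d-1}\bigr)=o(N_1).
	$$

	\emph{Condition \textup{(C3)}.} It suffices to show that $\int_{(M,\infty)}r^{d+1}\e^{-\gamma r^{d-1}}\dd\nu=o(N_1)$. If $2^dN_1\geq1/A$, then $\gamma\geq2^{-d}/(16A^2)$, so $\gamma r^{d-1}\geq(3d+1)\log r$ for all $r\geq4$ once $d$ is large. By (H1), the integral is then at most
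	$$
		\int_M^\infty2d\,r^{-2d-1}N(r)\,\dd r\leq2AN_1M^{-d}.
	$$
	Under the second alternative it is at most $AN_1\sup_{r>M}r^{d+1}\exp(-r^{d-1}/A)=o(N_1)$.
\end{proof}

\subsection{Fixed dimension. Dilute weights}

In a fixed dimension the criterion applies when small spheres are dilute. Even then it asks for much less decay than the ideal mixture does.

\begin{theorem}\label{thm:dilute}
	For $d\geq2$, $A\geq1$, $\kappa>0$ and $\bar\sigma\in(0,1)$ there is $u_0>0$ with the following property. If $\nu$ is carried by $[1,\infty)$ and, for some $u\in(0,u_0]$,
	$$
		N(A)\geq u,\qquad\int r^{2+\kappa}\exp\bigl(-ur^{d-1}/32\bigr)\,\nu(\dd r)\leq Au,
	$$
	then condition \textup{(C)} holds with constant $\bar\sigma$.
\end{theorem}

\begin{proof}
	Take $a=1$, $b=128A$, $r_0=A$ and $n=u/2$, so that $\gamma=u/16$. We first choose $M$ large and then $u_0$ small. For small $u_0$ we have $\int_{(0,M]}r^2\dd\nu\leq2Au$, hence $\bar\mu\leq6Au$ and $\exp(\bar\mu M^d)\leq2$. Condition (C0) follows.

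	In (C1), radii above $M$ contribute at most $\frac12R^{d-1}$ for large $M$, by Lemma~\ref{lem:lens}(b). The other radii contribute at most $C(d,A,M)\,uR^{d-1}$, by (G2). The first integral in (C2) is at most $4\int_{(b,M]}r\,\dd\nu\leq8Au/b=\gamma$, and we can take $\sigma_0=4AuM^d$.

	Finally, $r^{d-1}\e^{-\gamma r^{d-1}/2}\leq1/\gamma$. So the two integrals in (C3) are at most $200A^2uM^{-\kappa}$ and $16A/M$, respectively, and (C3) holds.
\end{proof}

\begin{example}
	Consider integer volumes~\eqref{eq:discrete} in $d=3$. Theorem~\ref{thm:dilute} gives a first-order transition for small $u$ in each of the following cases.
	\begin{enumerate}
		\item[(a)] $u_1=u$ and $u_k=u^4$ for $k\geq2$ (take $\kappa=1$). The weights do not decay at all.
		\item[(b)] $u_k=uk^{-\tau}$ with $\tau>5/3$. The ideal mixture saturates only for $\tau>2$.
		\item[(c)] $u_k=\exp(-\beta k^{2/3})$, with $u=\e^{-\beta}$. This is the low-temperature setting envisaged in~\cite{Ja20}.
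	\end{enumerate}
\end{example}

\section{Macroscopic spheres. Canonical ensemble}\label{sec:macro}

For $\sigma\in(0,1)$, let $\mathbb Q_{L,\sigma}$ be the Gibbs measure in $\Lambda_L$ with activity $\dd x\,\nu(\dd r)$, conditioned on the event
$$
	F_{L,\sigma}:=\bigl\{\,\bigl|V-\sigma|\Lambda_L|\bigr|\leq L\,\bigr\}.
$$
Thus the amount of matter is fixed up to a negligible error, and the number of droplets is free.

\begin{theorem}\label{thm:macro}
	Assume condition \textup{(C)} and let $\bar\sigma<\sigma<1$. For every $\eps>0$ there is $\delta>0$ such that, for all large $L$,
	$$
		\mathbb Q_{L,\sigma}\bigl(V_{\delta L}\geq(\bar\sigma+\eps)|\Lambda_L|\bigr)\leq\exp(-L^{d-1}).
	$$
\end{theorem}

\noindent So with overwhelming probability, a bounded number of spheres of radius larger than $\delta L$ cover a fraction of at least $\sigma-\bar\sigma-\eps-o(1)$ of the container. The proof needs upper and lower bounds on partition functions that agree up to surface order.

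\begin{lemma}\label{lem:twosided}
	Assume condition \textup{(C)}. There are $C_0<\infty$ and a function $\vartheta(K)\to0$ as $K\to\infty$ such that the following holds for all $K\geq M$.
	\begin{enumerate}
	\item[(a)] For all $L>0$ and $\eps>0$,
	$$
		\Xi_{\Lambda_L}\bigl(\mu_c;\,V_K\geq(\bar\sigma+\eps)|\Lambda_L|\bigr)\leq\exp\bigl((\mu_c-\eps\gamma/K)|\Lambda_L|\bigr).
	$$
	\item[(b)] For bounded open $D$, with $\mathrm S(D):=\sup_{r>0}r^{-1}|\{x\in D:\operatorname{dist}(x,\partial D)<r\}|$,
	$$
		\log\Xi_D^K(\mu_c)\geq\mu_c|D|-C_0\,\mathrm S(D)-\vartheta(K)|D|/K.
	$$
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $K'\geq K$, and let $z$ be the activity of Lemma~\ref{lem:bootstrap} with cutoff $K'$ and $\mu=\mu_{K',\T}$. By~\eqref{eq:psitail} and (C3), it satisfies the hypothesis of Lemma~\ref{lem:cavity}.

	(a) For $0\leq h\leq\gamma/K$, put $z'=\exp(hr^d\1_{\{r\leq K\}})\,z$. This activity is admissible, because $\gamma/K\leq n/8\leq\bar\mu/4$. The $h$-derivative of its pressure is the mean of $V_K/|\T|$. By (C2) and Lemma~\ref{lem:cavity}, this mean is at most
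	$$
		\sigma_0+\int_{(M,K]}r^d\exp\bigl(hr^d-2\gamma r^{d-1}\bigr)\,\nu(\dd r)\leq\bar\sigma.
	$$
	So the pressure of $z'$ is at most $\mu+h\bar\sigma$. Fill the torus with disjoint copies of $\Lambda_L$, let the torus grow, and then let $K'\to\infty$. By~\eqref{eq:muc}, the partition function of $\Lambda_L$ at $\mu_c$, with the additional weight $\e^{hV_K}$, is at most $\exp((\mu_c+h\bar\sigma)|\Lambda_L|)$. Take $h=\gamma/K$ and apply Markov's inequality.

	(b) Apply~\eqref{eq:master} with $t=|D|$ to the set of spheres in $D$ of radius at most $K$. This gives
	$$
		\log\Xi_D^K(\mu)\geq\mu|D|-\mathrm S(D)\int r\,\psi(\dd r)-|D|\,\psi((K,\infty)).
	$$
	Here $\int r\,\dd\psi\leq2bN(b)+2\gamma=:C_0$. By~\eqref{eq:psitail} and (C3), $K\psi((K,\infty))$ is bounded by the tail $\vartheta(K)$ of a convergent integral that does not depend on $K'$ or $\T$. Pass to the limit as in (a).
\end{proof}

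\begin{lemma}\label{lem:window}
	Under the assumptions of Theorem~\ref{thm:macro},
	$$
		\Xi_{\Lambda_L}(\mu_c;F_{L,\sigma})\geq\exp\bigl(\mu_c|\Lambda_L|-O(L^{d-1})\bigr).
	$$
\end{lemma}

\begin{proof}
	Fix $\eps>0$ with $\bar\sigma+2\eps<\sigma<1-2\eps$. We first construct dilute and dense blocks. We claim that there are $C$ and $\ell_0\geq1$ and, for every $\ell\geq\ell_0$, numbers
	$$
		0\leq v_\ell^-\leq(\sigma-\eps)|\Lambda_\ell|,\qquad(\sigma+\eps)|\Lambda_\ell|\leq v_\ell^+\leq|\Lambda_\ell|
	$$
	such that
	\be\label{eq:blocks}
		\Xi_{\Lambda_\ell}\bigl(\mu_c;\,|V-v_\ell^\pm|\leq1\bigr)\geq\exp\bigl(\mu_c|\Lambda_\ell|-C\ell^{d-1}\bigr).
	\ee
	By the pigeonhole principle, it is enough to prove such a bound for the events $V\leq(\sigma-\eps)|\Lambda_\ell|$ and $V\geq(\sigma+\eps)|\Lambda_\ell|$.

	For the first event, let $K=\delta\ell$. By Lemma~\ref{lem:twosided}(b), $\log\Xi^K_{\Lambda_\ell}(\mu_c)\geq\mu_c|\Lambda_\ell|-C_1\ell^{d-1}$ for large $\ell$, where $C_1=C_0\mathrm S(\Lambda_1)+1$ does not depend on $\delta$. If $\delta$ is small, Lemma~\ref{lem:twosided}(a) shows that packings with $V\geq(\bar\sigma+\eps)|\Lambda_\ell|$ make up at most half of $\Xi^K_{\Lambda_\ell}(\mu_c)$.

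	For the second event, fix finitely many disjoint closed balls that cover a fraction of at least $\sigma+2\eps$ of $\Lambda_1$, and dilate them by $\ell$. Put one sphere into each ball as in~\eqref{eq:single}, and apply Lemma~\ref{lem:twosided}(b) with $K=\ell$ to the rest of the cube. This proves~\eqref{eq:blocks}.

	Now we assemble the blocks. Fix a power $m$ of $2^d$ with $m\eps\geq2$, and divide $\Lambda_L$ into $m$ equal cubes. To \emph{fill} a cube $\Lambda$ of side $\ell$ means to assign to it one of the values $v=v_\ell^\pm$. Let $X$ be the sum of $v-\sigma|\Lambda|$ over the filled cubes. Suppose that $m$ cubes of side $2\ell$ are unfilled and that $|X|\leq|\Lambda_{2\ell}|$, as is true at the start. If $\ell\geq\ell_0$, split them into $2^dm$ cubes of side $\ell$ and fill all but $m$ of these, one at a time. Use $v_\ell^-$ when $X>0$ and $v_\ell^+$ otherwise.

	While $|X|>|\Lambda_\ell|$, each step reduces $|X|$ by at least $\eps|\Lambda_\ell|$. Once $|X|\leq|\Lambda_\ell|$, this remains so. Since $(2^d-1)m\eps\geq2^d$, we end the round with $|X|\leq|\Lambda_\ell|$ and can repeat. When $\ell<\ell_0$, we stop and leave the last $m$ cubes empty.

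	We have filled $O(\log L)$ cubes, boundedly many at each dyadic scale, and $X=O(1)$. If every filled cube carries a packing as in~\eqref{eq:blocks}, the total volume is $\sigma|\Lambda_L|+O(\log L)$. Multiply the bounds~\eqref{eq:blocks}. Their error terms form a geometric series with sum $O(L^{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:macro}]
	On $F_{L,\sigma}$, the weight $\e^{\mu_cV}$ varies by a factor of at most $\e^{2\mu_cL}$. By Lemma~\ref{lem:twosided}(a) with $K=\delta L$ and Lemma~\ref{lem:window}, the probability in question is at most
	$$
		\exp\bigl(2\mu_cL+C_2L^{d-1}-\eps\gamma|\Lambda_1|L^{d-1}/\delta\bigr),
	$$
	where $C_2$ does not depend on $\delta$. Choose $\delta$ small.
\end{proof}

\section{Discussion}

The difference between spheres and hierarchical cubes can be traced to the set $\cA$ in Lemma~\ref{lem:cavity}. A dyadic cube that meets a larger one is contained in it, so emptying a large cube removes no small cube across its boundary. Emptying a ball also removes the small spheres that cross its boundary. Their number is of surface order, and this supplies the decay that the hierarchical model has to receive from the energies.

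Several questions remain. For the flat weight in $d=3$, Theorem~\ref{thm:exist} gives $\mu_c<\infty$, but the inequality $\sigma_c<1$ predicted in~\cite{ZBTCF,BC} is open. Our $d_0$ is large and we have not tried to optimize it. We have not shown that the vapor is a single phase up to $\mu_c$; accordingly, Theorem~\ref{thm:macro} starts at $\bar\sigma$ rather than at $\sigma_c$. That theorem does not fix the number of spheres, as~\cite{ZBTCF} does. Nor does it decide whether the condensate is a single sphere whenever one fits into the container. This last question calls for the exact value of the induced surface tension, of which we have only bounds.

\end{document}
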